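\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\topic}[1]{\vspace{0.2cm}\noindent{\bf #1:}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\MWCDS}{\textsf{MWCDS}}
\newcommand{\WCSC}{\textsf{WCSC}}
\newcommand{\poly}{\mathrm{poly}}

\title{A PTAS for the Weighted Connected Dominating Set Problem\\ in Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a unit disk graph with weights on its vertices, the minimum weight connected dominating set problem (\MWCDS) asks for a cheapest set of vertices that dominates the graph and induces a connected subgraph. A polynomial-time approximation scheme (PTAS) for unit weights has been known since 2003. For general weights, a sequence of constant-factor approximations led to the ratio $4.475+\eps$ of Li and Jin. We give a deterministic PTAS for arbitrary weights. The same algorithm handles connected $m$-fold domination for every fixed $m$. It also handles weighted connected sensor cover when the communication radius is at least twice the sensing radius, which yields a PTAS for maximum lifetime connected coverage. On the way, we give a short new proof of the PTAS of Li and Jin for weighted unit disk cover and extend it to multiple coverage.
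\end{abstract}

\section{Introduction}

A wireless network has no fixed infrastructure, so a subset of its nodes is usually chosen to act as a backbone. Every node should be in range of the backbone, and the backbone should be connected. Nodes differ in price and in remaining energy, which makes the weighted problem the natural one. Weights also arise as dual variables when several backbones are rotated to prolong the life of the network. The resulting problem has a large literature; see the book of Du and Wan~\cite{DuWan}.

\begin{definition}
Minimum Weight Connected Dominating Set (\MWCDS): The input is a set $V$ of points in the plane with nonnegative integer weights $w$. The unit disk graph $G$ joins two points if their distance is at most $1$. We seek a set $X\subseteq V$ of minimum weight such that $G[X]$ is connected and every vertex outside $X$ has a neighbor in $X$. In $m$-fold \MWCDS, every vertex outside $X$ needs $m$ neighbors in $X$.
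\end{definition}

In a sensor network, the objects to be monitored are distinct from the nodes, and there are two radii.

\begin{definition}
Weighted Connected Sensor Cover (\WCSC): The input consists of a set $V$ of weighted sensors and a nonempty set $P$ of targets in the plane, a demand $m_p\in\{1,\dots,m\}$ for each target, and radii $R_s,R_c$. A sensor covers the targets within distance $R_s$. The graph $G$ joins sensors within distance $R_c$. A \emph{cover} is a set $X\subseteq V$ such that every target $p$ is covered by at least $m_p$ members of $X$. We seek a cover $X$ of minimum weight such that $G[X]$ is connected.
\end{definition}

For very large $R_c$ and $m=1$, this is the weighted unit disk cover problem. For very small $R_s$, it contains the node-weighted Steiner tree problem in unit disk graphs. We write $n$ for the number of input points.

\subsection{Previous Results and Our Contribution}

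Cheng et al.~\cite{Cheng} gave a PTAS for \MWCDS\ with unit weights. The first constant ratio for general weights is due to Amb\"uhl et al.~\cite{Ambuhl}, and it was lowered several times~\cite{Huang,EM,Zou,DuWan}. Li and Jin~\cite{LJ} then obtained a PTAS for weighted unit disk cover, and hence for weighted domination without connectivity. They deduced the ratio $4.475+\eps$ for \MWCDS, and also for maximum lifetime connected coverage under the assumption $R_c\ge 2R_s$ of~\cite{DPWW}. These are the best published ratios that we know. They come from computing a cover and then connecting it by a Steiner tree. The ratios of the two phases add up, so this analysis cannot give less than $2$ even if both phases are solved exactly.

For multiple coverage, Zhang et al.~\cite{Zhang} gave a $(3+\eps)$-approximation without connectivity. Constant ratios for connected $m$-fold domination appear in~\cite{Shi,Fukunaga}. Approximation schemes are known for two neighboring problems. Cohen-Addad et al.~\cite{CCKMM} treat weighted connected domination in graphs of bounded genus, while unit disk graphs contain arbitrarily large cliques. Kisfaludi-Bak and Marx~\cite{KM} treat Steiner trees in unit disk graphs with uniform weights.

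Our main result is that covering and connecting can be optimized together, with arbitrary weights.

\begin{theorem}\label{thm:cds}
There is a PTAS for \MWCDS\ in unit disk graphs. More generally, there is a PTAS for $m$-fold \MWCDS\ for every fixed $m$.
\end{theorem}

\begin{theorem}\label{thm:csc}
For every fixed $m$, there is a PTAS for \WCSC\ with $R_c\ge 2R_s$.
\end{theorem}

Both use the following subroutine. Its case $m=1$ is the main theorem of~\cite{LJ}, which our proof does not use.

\begin{theorem}\label{thm:cover}
Without the connectivity requirement, a cover of weight at most $1+\eps$ times the minimum can be found in time $n^{m\cdot\poly(1/\eps)}$.
\end{theorem}

Section~\ref{sec:app} draws the consequences for network lifetime.

\section{Our Approach -- A High Level Overview}

Throughout, $\eps$ is sufficiently small and $1/\eps$ is an integer. We prove ratios of the form $1+O(\eps)$, where $O(\cdot)$ hides absolute constants.

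\topic{Covering}
Shifting~\cite{HM} confines the targets to a square of constant size. As in~\cite{LJ}, we then fix a constant number of sensors so that the remaining instance can be swept. We choose them so that each remaining target is seen from essentially one line, and each remaining optimal sensor is needed along essentially one line. The instance then splits into classes made of parallel strips. Each class is solved by a simultaneous sweep of the kind introduced in~\cite{EM,Zou}. A reader interested only in $m=1$ may skip Section~\ref{sec:cover} and use~\cite{LJ}.

\topic{Connecting}
Our algorithm is a local search. A move covers a constant number of blocks afresh, deletes a constant number of paths, and reconnects the result optimally. Following~\cite{MR,CH}, we compare the current solution with the optimum by dividing an exchange graph into small groups. For unweighted connected domination in sparse graphs this was done in~\cite{HQ}.

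With weights, the difficulty is that an exchange may break the solution into components that are expensive to rejoin. We deal with one range of weights at a time. All lighter sensors are treated as free, and their connected components become single nodes of the exchange graph. A break that light sensors can repair is cheap, because the ranges are shifted at random. Every other break is charged to the boundary of a group or to a heavier block. The exchange graph is not planar, but after a sparsification step it is a sparse string graph, and this gives the separators we need.

\section{Covering with Demands}\label{sec:cover}

In this section we prove Theorem~\ref{thm:cover}. Scale so that $R_s=1$. Cut the plane by a grid of side $1/\eps$ with a random integer shift, and cover the targets of each square separately, allowing all sensors. A sensor covers targets in at most four squares, and in more than one with probability $O(\eps)$. We can try all shifts, so we may assume that all targets lie in one square. Let $O$ be an optimal cover.

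\subsection{Guessing a Constant Number of Sensors}

Divide the plane into square \emph{tiles} of side $\mu=\eps^2$. Two tiles are \emph{opposite} if the distance between their centers is in $[1-3\mu,1+3\mu]$. Let $\Gamma,\Gamma'$ be opposite to $A$, and let $\nu,\nu'$ be the unit vectors pointing from the center of $A$ to their centers. The triple $(A;\Gamma,\Gamma')$ is \emph{transversal} if the angle between $\nu$ and $\nu'$ is in $[16\mu,\pi-16\mu]$. Only $O(\eps^{-10})$ such triples are near the square.

\begin{lemma}\label{lem:compare}
Let $(A;\Gamma,\Gamma')$ be transversal and let $s,s'\in\{-1,1\}$. Let $p,q\in A$ be distinct points with $\langle q-p,s\nu+s'\nu'\rangle\ge0$. Then $s(|pv|-|qv|)>0$ for all $v\in\Gamma$, or $s'(|pv|-|qv|)>0$ for all $v\in\Gamma'$.
\end{lemma}

\begin{proof}
Let $\phi$ be the angle between $s\nu$ and $s'\nu'$. The unit vector $e$ in direction $q-p$ is within angle $\pi/2$ of their bisector. So for one of them, say $s\nu$,
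\[
\langle e,s\nu\rangle\ge\min\{\sin(\phi/2),\cos(\phi/2)\}\ge\sin 8\mu>5\mu .
\]
For $v\in\Gamma$ we have $|pv|^2-|qv|^2=2\langle q-p,\,v-\frac{p+q}2\rangle$, and $v-\frac{p+q}2$ is within distance $5\mu$ of $\nu$.
\end{proof}

We now \emph{buy} some members of $O$ and \emph{discard} some sensors outside $O$.
\begin{itemize}
\item[G1.] In every tile, buy $m$ members of $O$. If there are fewer, buy them all and discard the other sensors of the tile.
\item[G2.] The \emph{sign} of a target for a tile $\Gamma$ is $1$ if at least $m$ members of $O\cap\Gamma$ cover it, and $-1$ otherwise. Consider each transversal triple $(A;\Gamma,\Gamma')$ and each pair of signs $(s,s')$ for $\Gamma,\Gamma'$ that occurs in $A$. Among the targets in $A$ with these signs, let $z$ minimize $\langle z,s\nu+s'\nu'\rangle$. If $s=1$, buy $m$ members of $O\cap\Gamma$ that cover $z$. If $s=-1$, buy all members of $O\cap\Gamma$ that cover $z$, and discard the other sensors of $\Gamma$ that cover $z$. Do the same for $s'$ and $\Gamma'$.
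\end{itemize}
A \emph{candidate} is a sensor that is neither bought nor discarded. A target is \emph{open} if the bought sensors do not meet its demand.

\begin{lemma}\label{lem:line}
If a candidate $v$ covers an open target $p$, then $1-2\mu\le|pv|\le1$ and their tiles are opposite. If a candidate $v'$ also covers $p$, then the lines $pv$ and $pv'$ make an angle $O(\mu)$.
\end{lemma}

\begin{proof}
Let $A,\Gamma,\Gamma'$ be the tiles of $p,v,v'$. Step G1 bought $m$ sensors in $\Gamma$, and one of them misses $p$. Hence $|pv|>1-\sqrt2\mu$, which gives the first statement.

For the second, it suffices to show that $(A;\Gamma,\Gamma')$ is not transversal. Suppose it is, and let $z$ be the target chosen in G2 for the signs $(s,s')$ of $p$. By Lemma~\ref{lem:compare} (trivially if $p=z$), we may assume that $s(|zu|-|pu|)\ge0$ for all $u\in\Gamma$. If $s=1$, the $m$ sensors bought for $z$ cover $p$, so $p$ is not open. If $s=-1$, then $v$ covers $z$, so $v$ is not a candidate.
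\end{proof}

If an open target has remaining demand $k$, its \emph{servers} are the $k$ candidates in $O$ nearest to it. Ties are broken by a fixed order of the sensors. The servers cover the target. We buy once more.
\begin{itemize}
\item[G3.] For every transversal triple $(\Gamma;A,A')$, buy all sensors in $\Gamma$ that serve both a target in $A$ and a target in $A'$.
\end{itemize}

\begin{lemma}
Step G3 buys fewer than $4m$ sensors per triple.
\end{lemma}

\begin{proof}
Take two such sensors. By Lemma~\ref{lem:compare} with $s=s'=1$, or by the tie rule if they coincide, one is preferred to the other by all targets in $A$ or by all targets in $A'$. Among $4m$ sensors, some sensor loses at least $2m$ of these comparisons, and so at least $m$ for the same tile. It then serves no target in that tile.
\end{proof}

The three steps are described by $O(m\eps^{-10})$ sensors, targets and signs. We enumerate all possibilities and keep the best feasible result, so we may assume the guess is correct. Update the candidates, open targets and demands after G3. Lemma~\ref{lem:line} still holds, and the unbought servers of an open target meet its remaining demand. Moreover, the lines joining an unbought server to the targets it serves now make pairwise angles $O(\mu)$.

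\subsection{Splitting into Classes}

For each open target $p$, let $\theta(p)\in\mathbb R/\pi\mathbb Z$ be the direction of the line from $p$ to some candidate covering it. Cut $\mathbb R/\pi\mathbb Z$ into $1/\eps$ equal arcs, and cut $\mathbb R/2\mathbb Z$ into four equal arcs. Each of the two cuts uses one of $1/\eps$ equally spaced offsets, chosen independently at random. For each arc of directions, use coordinates in which its middle direction is vertical. A \emph{class} consists of the open targets $p$ with $\theta(p)$ in a given arc and with height $y_p\bmod 2$ in a given arc. By Lemma~\ref{lem:line}, a candidate $v$ covering a target $p$ of the class satisfies
\begin{equation}\label{eq:offset}
|x_p-x_v|=O(\eps),\qquad 1-O(\eps^2)\le|y_p-y_v|\le1 .
\end{equation}

Consider the targets served by an unbought sensor $v$. Their directions lie in an interval of length $O(\eps^2)$. Within one arc of directions, their heights are $y_v+1\pm O(\eps^2)$ modulo $2$. So they belong to at most four classes, and to more than one with probability $O(\eps)$. We try all offsets. For the best choice, the bought sensors and optimal covers of the classes by candidates have total weight at most $(1+O(\eps))w(O)$. The next lemma therefore completes the proof of Theorem~\ref{thm:cover}.

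\subsection{Dynamic Programming}

\begin{lemma}
An optimal cover of a class can be computed in time $n^{O(m/\eps)}$.
\end{lemma}

\begin{proof}
The targets lie in $\sigma=O(1/\eps)$ horizontal strips of height $1/2$, repeated with period $2$. By~\eqref{eq:offset}, every relevant candidate lies in a gap between strips and covers targets only in the two adjacent strips. Sort the targets of each strip by abscissa.

A state records how many targets of each strip have been processed, together with a set $M$ of at most $6m\sigma$ candidates. A transition inserts a candidate into $M$ and pays its weight, removes one from $M$, or processes the next target of a strip if $M$ meets its demand. We compute a cheapest sequence that starts with $M=\emptyset$ and processes all targets. The sensors it pays for form a cover.

Let $X$ be an optimal cover of the class. We shall assign to each target at most $2m$ members of $X$ that meet its demand. We shall also merge the sorted strips into one order in which, at every cut, at most $4m\sigma$ sensors are assigned to targets on both sides. Keeping each sensor in $M$ from its first use to its last then gives a sequence of cost at most $w(X)$.

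Fix a gap and an adjacent strip, say the one above. Sort the members of $X$ in the gap by abscissa. Let $f(t)=\sqrt{1-t^2}$ for $|t|\le1/2$, and $f(t)=\sqrt3/2+1-2|t|$ otherwise. This function is concave, and $f(t)\le\sqrt{1-t^2}$ wherever $f(t)>0$. Put $g_v(x)=y_v+f(x-x_v)$. By~\eqref{eq:offset}, a sensor $v$ of the gap covers a target $p$ of the strip exactly when $y_p\le g_v(x_p)$.

At $p$, rank the sensors by decreasing $g_v(x_p)$, breaking ties in favor of the later sensor. Assign the top $m$ to $p$, or all of them if there are fewer. The sensors assigned to $p$ from its two gaps meet its demand. If $u$ precedes $v$, then $g_v-g_u$ is nondecreasing by concavity. So once $v$ outranks $u$, it does so at all later targets. Let $I_v$ be the interval from the first to the last target of the strip to which $v$ is assigned. The nonempty intervals have two properties.
\begin{enumerate}
\item Each target $t$ lies in fewer than $2m$ intervals. Indeed, if $t\in I_v$, every sensor that outranks $v$ at $t$ does so at an end of $I_v$. Thus $v$ is among the top $2m-1$ at $t$.
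\item If $u$ precedes $v$, then $I_u$ does not lie entirely after $I_v$. Otherwise $v$ outranks $u$ at the end of $I_v$, hence also at the start of $I_u$, and $v$ would be assigned there too.
\end{enumerate}
Insert each sensor $v$ into the list of targets just after the latest starting point of an interval $I_u$, where $u$ equals or precedes $v$. If there is none, insert it at the beginning. This can be done preserving the order of the sensors. By the second property, the last target before $v$ belongs to $I_v$ whenever $I_v\neq\emptyset$.

We now have a merged order for every adjacent gap and strip. Gaps and strips alternate, and two linear orders that agree on their common elements have a common extension. Going from bottom to top, we obtain one order extending them all. Suppose $v$ is assigned to targets on both sides of a cut in this order. One of these targets is separated from $v$ by the cut. In its strip, the last target before the cut belongs to $I_v$. By the first property, this happens for fewer than $2m$ sensors in each of the $2\sigma$ pairs of a gap and a strip.
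\end{proof}

\section{Joints and Wires}

From now on we prove Theorems~\ref{thm:cds} and~\ref{thm:csc} together. We regard $m$-fold \MWCDS\ as the case $P=V$, $R_s=R_c$, $m_p=m$, with the extra rule that a target which is itself chosen is satisfied. Scale so that $R_c=1$. In both problems $R_s\le1$, and supersets of covers are covers.

Two sensors \emph{touch} if they are equal or adjacent in $G$. Two sets touch if some of their members do. A sensor is \emph{useful} if it covers a target, and \emph{useless} otherwise. Both problems have the following property.
\begin{itemize}
\item[(P)] Every useful sensor touches a useful member of every cover.
\end{itemize}
For domination this is immediate. For \WCSC, two sensors covering the same target are within distance $2R_s\le R_c$. If the instance is feasible, (P) puts all useful sensors in one component of $G$. So we may assume that $V$ is a connected cover.

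Let $d(v)$ be the minimum weight of a path from $v$ to a useful sensor, counting both ends. Thus $d(v)\ge w(v)$, with equality if $v$ is useful. Put $d(X)=\sum_{v\in X}d(v)$ and
\[
W_t=\{v\in V: d(v)\le t\}.
\]
For $v\in W_t$, the path defining $d(v)$ stays in $W_t$. Let $\kappa(X)$ be the number of components of $G[X]$.

\begin{lemma}[Reconnection]\label{lem:repair}
For every cover $X$ and every $t\ge0$, there is a set $X'$ with $X\subseteq X'\subseteq X\cup W_t$, $\kappa(X')=\kappa(X\cup W_t)$ and $w(X')\le w(X)+2t(\kappa(X)-1)$.
\end{lemma}

\begin{proof}
By (P), each $v\in W_t\setminus X$ starts a path in $W_t$ of weight at most $t$ that touches a component $c(v)$ of $G[X]$. For $v\in X$, let $c(v)$ be its own component. In particular, every component of $G[X\cup W_t]$ meets $X$. If one of them contains two components of $G[X]$, it has an edge $uv$ with $c(u)\ne c(v)$. Adding the paths of $u$ and $v$ costs at most $2t$, lowers $\kappa(X)$, and leaves $X\cup W_t$ unchanged. Repeat this step as long as possible.
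\end{proof}

Divide the plane into half-open square \emph{cells} of side $1/2$. The sensors in a cell form a clique. The neighbors of a sensor lie in the $5\times5$ array of cells around its own.

A connected cover $X$ is \emph{minimal} if no single sensor can be deleted from it. Then each useless member is a cut vertex of $G[X]$. Fix a spanning tree $T$ of $G[X]$. A \emph{wire} is a maximal path of $T$ whose vertices are useless and have degree two in $T$. The members of $X$ on no wire are \emph{joints}. The two joints next to a wire in $T$ are its \emph{end joints}. For domination, all members are joints and there are no wires.

\begin{lemma}\label{lem:structure}
A minimal connected cover $X$ has the following properties.
\begin{enumerate}
\item[(a)] Each cell contains at most $25$ useless members of $X$. Hence any sensor touches at most $625$ of them.
\item[(b)] A wire vertex incident to an edge of $G[X]$ outside $T$ is the first or last vertex of its wire.
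\item[(c)] The set $J$ of joints satisfies $d(J)\le2w(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each useless member $v$ in the cell, choose a component $A_v$ of $G[X]-v$ that avoids the cell, and a neighbor of $v$ in $A_v$. For $u\ne v$, the set $A_u\cup\{u\}$ is connected and avoids $v$, so it lies in a component of $G[X]-v$ other than $A_v$. Thus no two chosen neighbors touch. They lie in different cells of a $5\times5$ array.

(b) Let $uv$ be such an edge, with $u$ on a wire, and let $z$ follow $u$ on the tree path to $v$. If $z$ were on a wire, $uv$ would join the two components of $T-z$, and $z$ would not be a cut vertex. So $z$ is a joint.

(c) We use the disjoint paths argument of~\cite{BD}. Root $T$ at a useful vertex. Every useless vertex has a child; call one of its children its main child. From each useless joint, step to a child that is not main, and then follow main children until a useful vertex is reached. Without their first vertices, these paths are disjoint. Hence $d(J)\le w(J)+w(X)$.
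\end{proof}

\section{The Algorithm}

Group the cells into \emph{blocks} of $1/\eps\times1/\eps$ cells. There are $\eps^{-2}$ possible shifts. Let $b^+$ be the block $b$ enlarged by two cells on each side. It contains all sensors that cover a target in $b$. A \emph{border} sensor lies in $b^+$ for more than one block $b$. A sensor lies in at most four enlarged blocks, and is a border sensor for at most an $8\eps$ fraction of the shifts.

The letter $C$ denotes quantities bounded by a fixed polynomial in $1/\eps$, and may change from line to line. It never depends on the parameters $h$, $\delta$ and $q$ introduced below.

\topic{Local sets}
A \emph{seed} for $b$ is a set $A$ of sensors in $b^+$ with at most $m+1300$ members per cell. Consider the targets in $b$ that $A$ does not satisfy, with their remaining demands. Cover them by Theorem~\ref{thm:cover}, allowing only useful sensors outside $A$ whose cell contains at least $m$ members of $A$. If this is impossible, reject the seed. Otherwise the union of $A$ and the result is the \emph{local set} $S(b,A)$. It satisfies all targets in $b$.

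\topic{Moves}
Let $L$ be a minimal connected cover with a fixed spanning tree. Let $L_b$ be the set of its joints in block $b$. A \emph{$q$-move} chooses a shift, at most $q$ blocks with a seed for each, and at most $q$ subpaths of wires of $L$. It then performs three steps.
\begin{enumerate}
\item Delete the chosen subpaths. For each chosen block $b$, delete all of $L_b$ except its useful border sensors.
\item Add the local sets of the chosen blocks.
\item Compute a cheapest connected superset of the result, and prune it to a minimal connected cover.
\end{enumerate}
After step 2 we have a cover, since no deleted sensor covers a target outside the chosen blocks. Suppose $g\ge1$ blocks and subpaths were chosen in total. Then this cover has at most $Cg$ components. Indeed, if anything was deleted, each component meets some chosen $b^+$ or contains one of the two tree neighbors of a chosen subpath, and a cell meets at most one component. Step 3 is therefore a node-weighted Steiner tree problem with at most $Cq$ terminals. For constant $q$ it is solved in polynomial time by the method of Dreyfus and Wagner~\cite{DW}.

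The algorithm starts from any minimal connected cover and repeatedly applies the best $q$-move. Its analysis rests on the following lemma.

\begin{lemma}\label{lem:main}
There are an absolute constant $c$ and a number $q=2^{\poly(1/\eps)}$ with the following property. If $w(L)>(1+c\eps)\OPT$, then some $q$-move lowers the weight by at least $\eps w(L)/(Cn^2)$.
\end{lemma}

\section{Finding an Improving Move}

In this section we prove Lemma~\ref{lem:main}. Let $O$ be an optimal solution that is minimal, with a fixed spanning tree. Since $w(O)\le w(L)$, we can fix a shift for which the border sensors of $L$ and of $O$ have total weight at most $16\eps w(L)$.

\subsection{Replacing the Optimum by Local Sets}

Let $J$ be the set of joints of $O$. Form $J_0\subseteq J$ by taking
\begin{itemize}
\item all useless joints and all end joints of wires;
\item $m$ joints from each cell, or all of them if there are fewer;
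\item for every two cells joined by an edge of $G[J]$, the ends of one such edge.
\end{itemize}
By Lemma~\ref{lem:structure}(a), $J_0$ has at most $25+1250+m+24$ members per cell. Put $S_b=S(b,J_0\cap b^+)$, and let $O'$ be the union of all sets $S_b$ and all wires of $O$.

\begin{lemma}\label{lem:replace}
None of these seeds is rejected, and $O'$ is a connected cover containing $J_0$. Moreover, $\sum_b d(S_b)=O(w(L))$ and
\[
\sum_b w(S_b)+\sum_{\text{wires $e$ of $O$}}w(e)\le \OPT+O(\eps)w(L).
\]
\end{lemma}

\begin{proof}
The sensors of $(J\setminus J_0)\cap b^+$ are allowed in the instance defining $S_b$. They meet its demands, because all useful members of $O$ are joints. For domination, we also use that the seed satisfies each target in $O\cap b$: such a target belongs to $J_0$ or shares its cell with $m$ members of $J_0$. Hence $w(S_b)\le(1+\eps)w(J\cap b^+)$. The displayed bound follows from the choice of the shift. All members of $S_b\setminus J_0$ are useful, so the bound on $d$ follows from Lemma~\ref{lem:structure}(c).

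Cells are cliques, so any tree path between two members of $J_0$ can be rerouted through $J_0$ and the same wires. Every member of $S_b$ shares a cell with a member of $J_0$. Thus $O'$ is connected.
\end{proof}

\subsection{Levels}

A wire $e$ of $L$ or $O$ with end joints $x,y$ has \emph{size} $\omega(e)=w(e)+d(x)+d(y)$. A block has size
\[
\omega(b)=d(L_b)+d(S_b)+\sum_e\omega(e),
\]
where $e$ ranges over the wires of $L$ and $O$ with an end joint in $b$. The \emph{vertex set} of the block is $L_b\cup S_b$. The size of a wire or block bounds its weight, and also bounds $d(v)$ for each of its vertices. Lemmas~\ref{lem:structure} and~\ref{lem:replace} give $\sum_b\omega(b)=O(w(L))$.

Let $h$ be a positive integer, to be chosen at the end, and put $\delta=2^{-h}$. For an offset $s\in\{0,\dots,h-1\}$, define $\tau_j=2^{s+jh}$ for $j\in\mathbb Z$. A wire or block has \emph{level} $j$ if its size is in $(\tau_{j-1},\tau_j]$. Let $N_j$ be the number of blocks of size greater than $\tau_{j-1}$. The powers of two below $\omega(b)$ sum to at most $2\omega(b)$, and each is a threshold for exactly one offset. So we can fix $s$ with
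\begin{equation}\label{eq:levels}
\sum_j\tau_{j-1}N_j\le\frac2h\sum_b\omega(b)=O\Bigl(\frac{w(L)}h\Bigr).
\end{equation}

\subsection{The Exchange Graph of a Level}

Fix a level $j$ that contains a wire or a block. Then $N=N_j\ge1$. Call a wire or block \emph{light} if its size is at most $\tau_{j-1}$, \emph{medium} if it has level $j$, and \emph{heavy} otherwise. A wire with an end joint in a light block is light. Both end joints of a heavy wire lie in heavy blocks.

Put $W=W_{\tau_{j-1}}$, and call the components of $G[W]$ \emph{zones}. The vertex sets of light wires and light blocks are contained in $W$. Each zone contains a useful sensor. By (P), it touches a joint of $L$ and some set $S_b$. Define
\[
B_L=W\cup\bigcup_bL_b,\qquad B_O=W\cup\bigcup_bS_b.
\]

\begin{lemma}\label{lem:zones}
There are at most $CN$ zones, and $\kappa(B_L),\kappa(B_O)\le CN$.
\end{lemma}

\begin{proof}
If all joints of $L$ lie in light blocks, then $L\subseteq W$ and there is one zone. Otherwise, start at a joint touched by a given zone. Follow the tree of $L$ until it first reaches a joint $x$ in a block that is not light. All earlier vertices are in $W$, so the zone touches $x$. A cell meets at most one zone, so there are at most $CN$ zones. Outside $W$, the sets $B_L$ and $B_O$ meet at most $CN$ cells.
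\end{proof}

\topic{Fragments}
We next select a few parts of the medium wires that suffice for connectivity. A vertex of a medium wire of $L$ is a \emph{contact} if it touches $B_L$. The first and last vertices of the wire are contacts. Cut the wire into \emph{pieces}, namely single contacts and maximal subpaths without contacts.

Consider the graph on $B_L$ and the medium wires of $L$ with three kinds of edges: the edges of $G$ with an end in $B_L$, the edges along medium wires, and a \emph{virtual edge} between the end joints of each heavy wire of $L$. This graph is connected, because $L$ is connected and each zone touches a joint.

Start with its subgraph induced by $B_L$. While the subgraph is disconnected, take a shortest path of the whole graph between vertices of $B_L$ in different components, and add its vertices. The interior of this path avoids $B_L$. Only its first and last interior vertices can be contacts, since any other contact would give a shorter path. So we add at most three whole pieces, and the number of components drops. By Lemma~\ref{lem:zones}, we reach a connected induced subgraph $L^*$ after adding at most $CN$ pieces. We call them \emph{$L$-fragments}. The same construction for $B_O$ and the wires of $O$ gives a connected graph $O^*$ and at most $CN$ \emph{$O$-fragments}.

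A maximal subpath of a medium wire of $L$ that avoids the $L$-fragments is a \emph{leftover}. Orient each wire. A leftover is \emph{owned} by the $L$-fragment that precedes it, or by the block containing the end joint that precedes it. A fragment or block owns at most $C$ leftovers.

\topic{Shortening long fragments}
An $O$-fragment may touch many $L$-fragments. Let $D=\max\{625,\lceil\delta^{-1}\ln\delta^{-1}\rceil\}$. Suppose an $O$-fragment touches more than $4D$ of them. Take its shortest prefix and its shortest suffix that each touch at least $D$, and call these \emph{stubs}. By Lemma~\ref{lem:structure}(a), a stub touches at most $2D$ $L$-fragments. So a nonempty \emph{middle} lies between the two stubs. The stubs replace the original in the list of $O$-fragments. We leave $O^*$ unchanged, and write $O^\circ$ for its vertex set without the middles. A middle vertex is not a contact, so its only neighbors in $O^*$ are its two neighbors on the wire.

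There is a set $Z$ of at most $\delta CN$ $L$-fragments such that every stub touches one of them. To see this, sample each $L$-fragment with probability $\delta$, and add one more for each stub that was missed. A stub is missed with probability at most $(1-\delta)^D\le\delta$.

\topic{The graph $H$}
The \emph{nodes} of $H$ are the zones, the fragments, and the blocks that are not light. Thus $|H|\le CN$. The \emph{region} of a zone or fragment is the union of the closed disks of radius $1/2$ around its vertices. The region of a block $b$ consists of the points within distance $1/2$ of $b^+$. Two nodes are adjacent if their regions meet. Regions are path-connected, and distinct nodes whose vertex sets touch are adjacent.

\begin{lemma}\label{lem:division}
There is a family $\mathcal U$ of nonempty node sets, each of size at most $CD/\delta^2$, such that every node and every edge of $H$ is contained in one of them and $\sum_{U\in\mathcal U}|U|\le(1+\delta)|H|$.
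\end{lemma}

\begin{proof}
A cell meets at most one zone and at most $50$ fragments. So blocks and single-vertex fragments have degree at most $C$. No two zones are adjacent. A fragment with several vertices has no contact, so it is adjacent to no zone. By Lemma~\ref{lem:structure}(b), it is adjacent to at most two fragments of the same solution. Finally, an $O$-fragment is adjacent to at most $4D$ $L$-fragments. Hence any $k$ nodes span at most $\Delta k$ edges, where $\Delta=C+4D$.

We use Lee's separator theorem~\cite{Lee}: in an intersection graph of path-connected planar sets with $k$ nodes and $M$ edges, one can delete $O(\sqrt M)$ nodes so that the rest splits into two parts, each of at most $2k/3$ nodes, with no edge between them. Apply it recursively as in~\cite{Frederickson}, putting the separator into both parts, until all sets have at most $r$ nodes. If $r/\Delta$ is large enough, a set of $k>r$ nodes is replaced by two sets of size at most $3k/4$ and of total size $(1+O(\sqrt{\Delta/k}))k$. Along any branch of the recursion, these factors multiply to $\exp(O(\sqrt{\Delta/r}))$. This is at most $1+\delta$ for a suitable $r=O(\Delta/\delta^2)$.
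\end{proof}

\subsection{The Exchanges}

A node of $U\in\mathcal U$ is \emph{fixed} if it also belongs to another member of $\mathcal U$, is a heavy block, or belongs to $Z$. The other nodes of $U$ are \emph{free}. All neighbors of a free node belong to $U$. Writing $F_U$ for the set of fixed nodes of $U$, we have
\begin{equation}\label{eq:fixed}
\sum_U|U|\le CN_j,\qquad \sum_U|F_U|\le2\delta|H|+|Z|+N_{j+1}\le\delta CN_j+N_{j+1}.
\end{equation}

Fix one set $U$. In this subsection, ``free'' and ``fixed'' refer to nodes of $U$. Obtain $X$ from $L$ as follows.
\begin{itemize}
\item Delete the free $L$-fragments and the leftovers owned by free nodes. For each free block $b$, delete all of $L_b$ except its useful border sensors.
\item Add $S_b$ for each free block $b$, and add all $O$-fragments in $U$.
\end{itemize}
Apart from the addition of the $O$-fragments, these are steps 1 and 2 of a move with at most $C|U|$ blocks and subpaths. So $X$ is a cover and $\kappa(X)\le C|U|$. The next lemma is the heart of the proof. It shows that few components survive when $W$ is added.

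\begin{lemma}\label{lem:components}
$\kappa(X\cup W)\le1+C|F_U|$.
\end{lemma}

\begin{proof}
Call a sensor \emph{marked} if it touches the vertex set of a fixed node. A fixed zone or fragment is a connected subset of $X\cup W$. The sensors marked by a fixed block lie in at most $C$ cells. So at most $C|F_U|$ components of $G[X\cup W]$ contain a marked sensor.

Let $Y$ be a component with no marked sensor. We show that $Y$ contains all vertices of $O^*$ or all vertices of $L^*$. These two sets touch by (P), so at most one such component exists, and the lemma follows.

Call a sensor \emph{inner} if it belongs to the vertex set of a free node. We repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] Let $v\in Y$, and let $u$ touch $v$, possibly with $u=v$. If one of $u,v$ is inner, then every node whose vertex set contains the other is free.
\end{itemize}
Indeed, such a node equals or is adjacent to a free node, so it belongs to $U$. It cannot be fixed, because $v$ is not marked.

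\emph{Case 1: $Y$ contains an inner sensor.} Each member of $O^\circ$ lies in a zone, in an $O$-fragment, or in $S_b$ for a node $b$. It belongs to $X\cup W$ if that node is free. An inner sensor of $Y$ outside $O^\circ$ is neither in $W$ nor added, so it is a useful joint of $L$ that was kept. By (P), it touches a member of $B_O$, which is inner and belongs to $Y$ by $(*)$. So in any case $Y\cap O^\circ$ contains an inner sensor.

Let $v$ be any such sensor, and let $u$ be a neighbor of $v$ in $O^*$. The edge $uv$ is not virtual, since otherwise $v$ lies in $S_b$ for a heavy block $b$, contrary to $(*)$. Suppose $u$ lies in a middle. Then $v$ lies in a stub, which is free by $(*)$ and hence contained in $Y$. This stub touches a member of $Z$, which is then a fixed node of $U$. So $Y$ contains a marked sensor, a contradiction. Therefore $u\in O^\circ$, and $(*)$ shows that $u$ is inner and belongs to $Y$. Since $O^*$ is connected, $Y$ contains all of it.

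\emph{Case 2: $Y$ contains no inner sensor.} Added sensors are inner or marked, so $Y$ consists of members of $W$ and undeleted members of $L$. The members of $L$ outside $L^*$ lie on leftovers or heavy wires. An undeleted leftover is preceded by an undeleted vertex of $L^*$, since its owner is not free. A heavy wire and its end joints are never deleted. Hence $Y$ contains a vertex of $L^*$.

Let $v$ be any such vertex, and let $u$ be a neighbor of $v$ in $L^*$. If $uv$ is virtual, the heavy wire shows that $u\in Y$. Otherwise $u$ touches $v$. The sensor $v$ belongs to some node and is not inner, so $u$ is not inner by $(*)$. Every vertex of $L^*$ missing from $X\cup W$ is inner. Thus $u\in Y$ again. Since $L^*$ is connected, $Y$ contains all of it.
\end{proof}

Every deleted or added sensor belongs to a medium wire or block, and hence to $W_{\tau_j}$. So $X\cup W_{\tau_j}=L\cup W_{\tau_j}$, which is connected by (P). Apply Lemma~\ref{lem:repair} to $X$, first with $t=\tau_{j-1}$ and then with $t=\tau_j$. By Lemma~\ref{lem:components}, we obtain a connected superset of $X$ of weight at most
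\begin{equation}\label{eq:move}
w(X)+C\tau_{j-1}|U|+C\tau_j|F_U| .
\end{equation}
Step 3 of a move finds a cheapest connected superset, so the move does not need to know the $O$-fragments. Thus, with $q=CD/\delta^2$, some $q$-move produces a solution $L_U$ whose weight is at most~\eqref{eq:move}.

\subsection{Summing over All Exchanges}

Let $\ell_j$ be the total weight of the wires of $L$ and the sets $L_b$ of level $j$. Let $o_j$ be the corresponding sum for the wires of $O$ and the sets $S_b$. Let $\beta_j$ be the weight of the border joints of $L$ in blocks of level $j$.

A node is free in at most one member of $\mathcal U$, and the $O$-fragments are disjoint. So the exchanges of level $j$ add total weight at most $o_j+\tau_j\sum_U|F_U|$. Apart from border joints, each sensor counted in $\ell_j$ is deleted by some exchange, unless its block, fragment or owner is fixed. A fixed node accounts for weight at most $C\tau_j$ in this way. From \eqref{eq:fixed}, \eqref{eq:move} and $\delta\tau_j=\tau_{j-1}$, we get
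\[
\sum_{U\in\mathcal U}\bigl(w(L_U)-w(L)\bigr)\le o_j-\ell_j+\beta_j+C\tau_{j-1}N_j+C\tau_jN_{j+1}.
\]

Now sum over the nonempty levels. Wires and blocks of size zero have weight zero, so $\sum_j\ell_j=w(L)$. By Lemma~\ref{lem:replace}, the choice of the shift and~\eqref{eq:levels}, the sum is at most
\[
\OPT-w(L)+O(\eps)w(L)+\frac Ch\,w(L).
\]
Since $C$ does not depend on $h$, we may take $h=\lceil C/\eps\rceil$. This gives $q=2^{\poly(1/\eps)}$. If $w(L)>(1+c\eps)\OPT$ for a large enough absolute constant $c$, the sum is at most $-\eps w(L)$. There are $O(n)$ nonempty levels, each with at most $Cn$ exchanges. One exchange therefore lowers the weight by at least $\eps w(L)/(Cn^2)$. This proves Lemma~\ref{lem:main}. \qed

\section{Time Complexity}

We stop when $w(L)=0$, or when no move achieves the decrease in Lemma~\ref{lem:main}. At that point $w(L)\le(1+c\eps)\OPT$. The weights are integers, so there are $O(Cn^2\eps^{-1}\log(2+w(V)))$ rounds.

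A seed has $O(m/\eps^2)$ members, so each round examines $n^{O(qm/\eps^2)}$ moves. A move makes at most $q$ calls to Theorem~\ref{thm:cover} and solves one Steiner tree problem with at most $Cq$ terminals. The total time is $n^{m\cdot2^{\poly(1/\eps)}}$ times a polynomial in the length of the input. This completes the proofs of Theorems~\ref{thm:cds} and~\ref{thm:csc}.

\section{Applications}\label{sec:app}

Let $\mathcal F$ be a family of feasible sets of sensors, and give each sensor a battery capacity. The \emph{maximum lifetime problem} assigns a nonnegative duration to each member of $\mathcal F$. It maximizes the total duration, subject to no sensor being active for longer than its capacity. This is a packing linear program. As shown by Berman et al.~\cite{Berman}, the method of Garg and K\"onemann~\cite{GK} turns a $\rho$-approximation for a minimum weight member of $\mathcal F$ into a $(1+\eps)\rho$-approximation for the lifetime. Theorems~\ref{thm:cds}--\ref{thm:cover} therefore give the following.

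\begin{theorem}
For every fixed $m$, the maximum lifetime problem has a PTAS when $\mathcal F$ consists of
\begin{enumerate}
\item the connected covers, with demands at most $m$ and $R_c\ge2R_s$;
\item the connected $m$-fold dominating sets of a unit disk graph; or
\item all covers, with demands at most $m$.
\end{enumerate}
\end{theorem}

For $m=1$, the first case improves the ratio $4.475+\eps$ of~\cite{LJ}. The third improves the ratio $3+\eps$ of~\cite{Zhang}.

\section{Final Remarks}

The exponent of our running time is exponential in a power of $1/\eps$. It would be interesting to reach $n^{\poly(1/\eps)}$, as is possible without connectivity.

The proof has two geometric limits. First, it needs property (P), so it does not cover \WCSC\ with arbitrary targets and $R_c<2R_s$. Second, it needs each sensor to touch only a bounded number of cliques. This fails for disks of arbitrary radii, and our argument does not give a PTAS for weighted connected domination in general disk graphs.

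\end{document}
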